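# Weighted transfer and Fourier transforms on infinitesimal Guo–Jacquet spaces over every local field

Claude

*Autonomous unpublished manuscript*

**Abstract.** H. Li compared the Fourier transforms of invariant weighted orbital integrals on the two infinitesimal symmetric spaces of Guo–Jacquet over finite extensions of $\mathbb Q_p$. We prove these identities over every local field, including $\mathbb R$ and fields of characteristic two. In the same generality, we show that the noninvariant transfer of Schwartz functions exists in both directions and commutes with the Fourier transform.

## 1. Introduction

The relative trace formulae of Guo–Jacquet [Gu] are meant to extend Waldspurger's theorem on central $L$-values to $GL_{2n}$. Their regular semi-simple terms are weighted orbital integrals [Li3, CL]. A noninvariant comparison in the sense of Labesse [La] needs test functions with matching weighted orbital integrals at every place. In the infinitesimal variant, their Fourier transforms must match as well.

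Let $E/F$ be a separable quadratic extension of local fields, with quadratic character $\eta$. The first space is $\mathfrak s=\mathfrak{gl}_n\oplus\mathfrak{gl}_n$, attached to $(GL_{2n},GL_n\times GL_n)$. The second space $\mathfrak s'$ is attached to a central simple algebra of degree $2n$ containing $E$. The Fourier transforms of the invariant weighted orbital integrals give functions $\hat i_M(X,\cdot)$ and $\hat i_{M'}(Y,\cdot)$ on the regular semi-simple sets. Our normalisation includes the transfer factors. Let $\gamma$ be the Weil index of $\mathfrak s'$, and put $\eta(X)=\eta(\det AB)$ for $X=(A,B)\in\mathfrak s$.

**Theorem 1.1** (see Corollary 4.4). *Let $F$ be any local field.*

1. *If $X,Y$ have $M$-matching orbits and $U,V$ have matching orbits, then $\hat i_M(X,U)=\gamma\,\hat i_{M'}(Y,V)$.*
2. *If $\eta(X)\ne\eta(U)$, then $\hat i_M(X,U)=0$.*

Two Schwartz functions are *associated* if their weighted orbital integrals agree at matching orbits and satisfy a vanishing condition modelled on the weighted fundamental lemma (Definition 3.2).

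**Theorem 1.2** (see Proposition 4.1 and Theorem 4.2). *Let $F$ be any local field.*

1. *If $f\in\mathcal S(\mathfrak s)$ and $f'\in\mathcal S(\mathfrak s')$ are associated, so are $\hat f$ and $\gamma\hat f'$.*
2. *Every $f'$ is associated with some $f$. Every $f$ satisfying the vanishing condition is associated with some $f'$.*

For finite extensions of $\mathbb Q_p$, Theorem 1.1 is the main theorem of Li [Li1], up to the value of the constant (Remark 6.1). We use it as an input. Li also proves a form of Theorem 1.2(1) over these fields, for functions whose integrals vanish for all nontrivial weights [Li1, Theorem 4.3]. That work extends C. Zhang's unweighted $p$-adic results [Zh] by the global methods of Waldspurger [Wa] and Chaudouard [Ch1, Ch2]. Archimedean results for other, unweighted, comparisons are in [Xu, ChL, MSY].

Over $\mathbb R$ our proof is local and independent of [Li1]. As in [Xu], we use the Weil representation. We show that the difference of two weighted orbital integrals solves a Schrödinger equation, with boundary conditions that conserve its $L^2$-norm. Existence of transfer then follows from an identity between invariant differential operators. Over $\mathbb R$ we study the kernels only on the regular semi-simple set, and we neither use nor prove their local integrability.

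In positive characteristic we first prove that the kernels are locally integrable; compare [AAGKS] for cuspidal characters of $GL_n$. We then use close local fields, in the manner of [Le, BI].

Sections 2 and 3 contain the definitions, and Section 4 the statements. Sections 5 and 6 treat the Fourier transform over non-archimedean fields, and Sections 7 and 8 treat it over $\mathbb R$. Transfers are constructed in Section 9.

## 2. Notation and preliminaries

### 2.1. The two symmetric pairs

We identify varieties with their $F$-points. Over non-archimedean fields, "smooth" means locally constant. Fix a nontrivial unitary character $\psi$ of $F$.

Write $\mathfrak g=M_{2n}(F)=\mathfrak h\oplus\mathfrak s$, where $\mathfrak h$ is block diagonal and $\mathfrak s$ consists of the matrices $X=\left(\begin{smallmatrix}0&A\\B&0\end{smallmatrix}\right)$. Put $H=\mathfrak h^\times$, $\eta(h)=\eta(\det h)$ and $\kappa(X)=\eta(\det A)$.

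Let $\mathfrak g'\supset E$ be central simple of degree $2n$ over $F$. Then $\mathfrak g'=\mathfrak h'\oplus\mathfrak s'$, where $\mathfrak h'$ centralises $E$ and $\mathfrak s'=\{Y:Ye=\bar eY\text{ for }e\in E\}$. Put $H'=\mathfrak h'^\times$. We can write
$$\mathfrak h'=M_m(C),\qquad \mathfrak s'=M_m(C)\tau,\qquad n=md.$$
Here $C$ is a central division algebra of degree $d$ over $E$, and $\tau$ normalises $C$ and commutes with $M_m(F)$.

The first pair has the same form, with $C=F\times F$, $d=1$ and $\tau=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. In statements valid for either pair we omit the primes. For the second pair $\kappa$ and $\eta(h)$ then mean $1$.

Let $a(X)$ be the reduced characteristic polynomial of $X^2\in M_m(C)$. For the first pair it is that of $AB$. It is monic of degree $n$ over $F$, and we view it as a point of $F^n$. In terms of its roots, put
$$\pi=\prod_{i<j}(x_i-x_j),\qquad \delta=\pi^2\prod_i x_i,\qquad q=\sum_i x_i .$$
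The quadratic form $q$ has polar form $\langle X,Z\rangle=\mathrm{Trd}(XZ)$. Fourier transforms are taken with respect to $\psi(\langle\cdot,\cdot\rangle)$ and the self-dual measure. The Weil index, that is the regularised integral of $\psi(q)$, is $1$ on $\mathfrak s$. On $\mathfrak s'$ it is denoted by $\gamma$.

Let $\mathfrak s_{\rm rs}=\{\delta\neq0\}$; we call its elements regular. A regular $X$ has stabiliser $T=F[X^2]^\times$. Its centraliser $F[X^2]X$ in $\mathfrak s$ contains no nonzero nilpotent element. Both facts are checked over $\bar F$ with $A=1$.

The fibre of $a$ through $X$ is a single orbit $\mathcal O_X$, because $Xh=hZ$ is a linear equation in $h$. The map $a$ is a submersion at $X$. It has a local section $b\mapsto X(b)$ with constant stabiliser, obtained by multiplying $X$ by elements of the centraliser of $X^2$ in $H$.

We give the fibres the measures $d\mu_b=dZ/db$. Since $dA\,dB=d^\times A\,d(AB)$, Weyl's Jacobian for $\mathfrak{gl}_n$ shows that along such a section $d\mu_b=|\pi|\,dh$, for an invariant measure $dh$ on $T\backslash H$.

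### 2.2. Weight functions

By a Levi subgroup $M\subset H$ we mean the block diagonal subgroup given by a partition of $\{1,\dots,m\}$. Let $\mathfrak s_M\subset\mathfrak s$ be the block diagonal subspace. Orderings of the blocks give the set $\mathcal P(M)$ of parabolic subgroups, and ordered coarser partitions give $\mathcal F(M)$. For the first pair these correspond to the $\omega$-stable subgroups of [Li1].

A regular $X\in\mathfrak s_M$ is *$M$-elliptic* if the polynomial of each block is irreducible. Diagonalising the idempotents of $F[X^2]$ shows that every regular element is conjugate to such an element.

Let $K$ be the standard maximal compact subgroup. Let $\mathfrak a_M$ have one coordinate for each block, and put $H_M(h)=(\log|\mathrm{Nrd}\,h_i|)_i$, with reduced norms taken in the blocks of $\mathfrak g$. The Iwasawa decomposition defines $H_P$ and Arthur's weights
$$v_M^Q(h)=\lim_{\lambda\to0}\sum_{P\in\mathcal P(M),\,P\subset Q}e^{-\lambda(H_P(h))}\theta_P^Q(\lambda)^{-1},\qquad Q\in\mathcal F(M).$$
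We call $\dim\mathfrak a_M^Q$ the *depth*. The weights are left $M$-invariant, right $K$-invariant and equivariant under permutation matrices.

For a union of blocks $I$, let $\nu_I$ be the sum of the corresponding coordinates of $\nu\in\mathfrak a_M$. Put $\ell_I(h)=H_P(h)_I$, for any $P$ in which the blocks of $I$ come last. Then $v_M^Q$ is a homogeneous polynomial in the $\ell_I$, whose degree is the depth. For submodular $\ell$, this polynomial is the volume of the $Q$-face of the polytope $\{\nu_I\le\ell_I\}$, where equality is imposed for the full set.

We use two formulae of Arthur. The descent formula [Ar3, §7] says that for $M\subset L$ and $Q\in\mathcal F(L)$,
$$v_L^Q=\sum_R d_R\,v_M^R,\qquad\text{where } R\subset Q\ \text{ and }\ \mathfrak a_M^L\oplus\mathfrak a_M^R=\mathfrak a_M^Q. \tag{2.1}$$
The product formula [Ar2, Lemma 6.3] says that for a $(G,M)$-family $c=(c_P)_{P\in\mathcal P(M)}$,
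$$(cv)_M^Q=c_P(0)\,v_M^Q+\sum_{R\subsetneq Q}c'_R\,v_M^R, \tag{2.2}$$
where the numbers $c'_R$ depend only on $c$ and $Q$.

### 2.3. Weighted orbital integrals

For regular $X\in\mathfrak s_M$, write $Z=h_Z^{-1}Xh_Z$ and put
$$J_M^Q(X,f)=\int_{\mathcal O_X}\kappa(Z)f(Z)\,v_M^Q(h_Z)\,d\mu(Z).$$
This depends only on the polynomials of the blocks of $X$. We call $f$ *null* if all these integrals vanish.

In characteristic zero, $J_M^Q$ is the integral of [Li1] multiplied by $\kappa(X)$ and by a positive function of $a(X)$. With compatible measures on stabilisers, the formula $d\mu=|\pi|dh$ shows that these positive functions agree up to constants on the two spaces and on their Levi subspaces.

Let $P$ have Levi factor $L$, and let $\mathfrak n_P\subset\mathfrak s$ be the strictly block upper triangular subspace. Let $\mathrm{res}$ be the product of the factors of $\pi$ that involve two different blocks. For regular $Z\in\mathfrak s_L$, the equation $\nu^{-1}Z\nu=Z+W$ gives a bijection between $\nu\in N_P$ and $W\in\mathfrak n_P$. Its Jacobian is $|\mathrm{res}|$, and $\nu$ is polynomial in $Z$, $W$ and $\mathrm{res}^{-1}$. Hence, up to a constant,
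$$\int_{\mathcal O_X}\phi\,d\mu=\int_{L\cdot X}\int_K\int_{\mathfrak n_P}\phi(k^{-1}(Z+W)k)\,dW\,dk\,d\mu^L(Z). \tag{2.3}$$

### 2.4. A variant of Labesse's lemma

**Lemma 2.1.** *A linear combination of the $v_M^Q$ that vanishes on $H$ is zero as a polynomial in the $\ell_I$.*

*Proof.* Let $w$ be its homogeneous part of top degree, and let $r$ be the number of blocks. Embed $GL_r(F)$ in $H$ using one index from each block. Take $h=g\,\mathrm{diag}(t1_k,1_{r-k})$ with $|t|\to\infty$. Then $\ell_I(h)=2d\,\mathrm{rk}(I)\log|t|+O(1)$, where $\mathrm{rk}(I)$ is the rank of the rows $I$ in the first $k$ columns of $g$. So $w$ vanishes on the polytope of every matroid realisable over $F$.

Being a combination of face volumes, $w$ is a translation-invariant valuation. We now argue as in [DF]. Expand the polytope of an integral submodular $\ell$ into tangent cones by the Brianchon–Gram formula, and cut by the faces of the unit cubes. Each cone is defined by a chain of subsets. So each piece is a translate of the polytope of a Schubert matroid, which is realised by generic vectors in a flag. Thus $w$ vanishes at all integral submodular $\ell$, and these are Zariski dense. ∎

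Let $X$ be $M$-elliptic. Choose a basis $w_i$ of the span of the $v_M^Q$ among these weights, and a dual family $\beta_i\in C_c^\infty(T\backslash H)$. Given smooth functions $\phi_i$ supported near $a(X)$, put
$$f(Z)=\kappa(Z)|\pi|^{-1}\sum_i\beta_i(h)\phi_i(b),\qquad Z=h^{-1}X(b)h. \tag{2.4}$$
The integral of $f$ with weight $w_i$ is $\phi_i$. By (2.1), these determine all its weighted orbital integrals. This construction extends [La, Lemma I.7.1].

## 3. Matching of orbits

Let $\sigma=-1$ if $C\oplus C\tau\subset\mathfrak g'$ is a division algebra, and $\sigma=1$ otherwise. For a monic polynomial $b$ with nonzero roots, put
$$\mathrm{inv}(b)=\big(\deg b,\ \eta(\text{product of the roots})\big)\in(\mathbb Z\times\{\pm1\})/\langle(d,\sigma)\rangle .$$
This class is additive under products of polynomials.

**Lemma 3.1** (cf. [Li1, Proposition 3.6]). *A polynomial $b$ of degree $n$ with $\delta(b)\ne0$ lies in $a(\mathfrak s')$ if and only if all its irreducible factors have trivial class.*

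*Proof.* Passing to blocks, we may assume that $F_b=F[x]/(b)$ is a field. It embeds in $\mathfrak g'$. By Skolem–Noether, $b\in a(\mathfrak s')$ exactly when the centraliser of $F_b$ is the quaternion algebra $(E\otimes F_b,x)$. The centraliser has Hasse invariant $n$ times that of $\mathfrak g'$, which gives the sign $\sigma^m$. The quaternion algebra has sign $\eta(N_{F_b/F}x)$. ∎

A Levi subgroup $M'\subset H'$ determines $M\subset H$ by replacing each index with $d$ consecutive indices. We identify $\mathcal F(M')$ with $\mathcal F(M)$, and $\mathfrak a_{M'}$ with $\mathfrak a_M$ together with all measures.

Regular elements have *matching orbits* if they have the same image under $a$. Elements $X\in\mathfrak s_M$ and $Y\in\mathfrak s'_{M'}$ have *$M$-matching orbits* if this holds block by block. We then call the triple $(M,Q,X)$ *matching*. A triple $(M,Q,X)$, with $M$ arbitrary, is *obstructed* if the polynomial of $X$ on some block of $M_Q$ has nontrivial class.

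**Definition 3.2.** A function $f\in\mathcal S(\mathfrak s)$ satisfies the *vanishing condition* if $J_M^Q(X,f)=0$ for all obstructed triples. It is *associated* with $f'\in\mathcal S(\mathfrak s')$ if in addition $J_M^Q(X,f)=J_{M'}^{Q'}(Y,f')$ for all matching triples.

Up to normalisation, associated functions are $M$-associated for every $M$ in the sense of [Li1, Definition 4.2]. The converse holds when $d=1$. For any $d$, functions satisfying the hypotheses of [Li1, Theorem 4.3] are associated.

**Lemma 3.3** (cf. [Li1, Lemma 9.5]). *Let $f$ satisfy the vanishing condition. Let $X\in\mathfrak s_L$ be regular, with all blocks of trivial class and with $a(X)\notin a(\mathfrak s')$. Then $J_L^Q(X,f)=0$.*

*Proof.* We may assume that $X$ is $M$-elliptic with $M\subset L$. Take $R$ as in (2.1). Form the graph whose vertices are the blocks of $L$ and of $M_R$, and whose edges are the blocks of $M$. It is a forest, because $\mathfrak a_M^L\cap\mathfrak a_M^R=0$. If $(M,R,X)$ were not obstructed, every vertex would have trivial class. Removing leaves one at a time, every edge would have trivial class too. This contradicts Lemma 3.1. ∎

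## 4. Statement of results

**Proposition 4.1.**

1. *If $f$ is null, so is $\hat f$.*
2. *If $f$ satisfies the vanishing condition, so does $\hat f$.*
3. *If $f$ and $f'$ are associated, so are $\hat f$ and $\gamma\hat f'$.*

On $\mathfrak s'$, assertion (1) is the case $f=0$ of (3). The proposition is proved in Sections 6 and 8, and the next theorem in Section 9.

**Theorem 4.2.** *Every $f'\in\mathcal S(\mathfrak s')$ is associated with some $f\in\mathcal S(\mathfrak s)$. Every $f$ satisfying the vanishing condition is associated with some $f'$.*

We first deduce Theorem 1.1 from Proposition 4.1.

**Lemma 4.3.** *There is a smooth function $\hat j_M^Q(X,\cdot)$ on $\mathfrak s_{\rm rs}$ such that*
$$J_M^Q(X,\hat f)=\int_{\mathfrak s}f(U)\kappa(U)\hat j_M^Q(X,U)\,dU,\qquad f\in C_c^\infty(\mathfrak s_{\rm rs}). \tag{4.1}$$
*It takes the same value at all points of an orbit that are elliptic in some Levi subspace.*

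*Proof.* Let $U$ be $L$-elliptic. A test function supported over a small neighbourhood of $a(U)$ differs from a function (2.4) by a null function. By Proposition 4.1(1), the distribution therefore has the form
$$\hat j_M^Q(X,h^{-1}U(b)h)=\sum_i k_i(b)\,w_i(h), \tag{4.2}$$
where the $k_i$ are distributions and the $w_i$ are weights for $L$.

For non-archimedean $F$, smoothness follows from Lemma 5.1 below. For $F=\mathbb R$, the wave front set of (4.2) is conormal to the orbits, so its directions at $U$ commute with $U$. The distribution is also an eigendistribution of the invariant operators with constant coefficients, so these directions are nilpotent. Hence the wave front set is empty.

Any other elliptic point of the orbit is $h^{-1}Uh$ with $h\in LK$, and then $w_i(h)=w_i(1)$. ∎

For $Q=H$ we denote this common value on the orbit of $U$ by $\hat i_M(X,U)$. Over $p$-adic fields it is Li's function in our normalisation [Li2, §8].

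**Corollary 4.4.** *Theorem 1.1 holds.*

*Proof.* For (1), take $U,V$ elliptic with $L$-matching orbits. Define $f,f'$ by (2.4) with $\phi_i=w_i(1)\phi$, where $\phi$ is any test function supported near $a(U)$. These functions are associated. By (4.2), $J_M^H(X,\hat f)=\int\phi(b)\hat i_M(X,U(b))\,db$, and similarly for $f'$. Now apply Proposition 4.1(3).

For (2) we use the involution of [Li1, §4.3]. Put $Z^\tau=\tau Z\tau^{-1}$ and $f^\tau(Z)=f(Z^\tau)$. We have $\kappa(Z^\tau)=\eta(Z)\kappa(Z)$, and $X^\tau$ is conjugate to $X$ by $\tau X\in M$. The weights are invariant under conjugation by $\tau$, so $J_M^H(X,f^\tau)=\eta(X)J_M^H(X,f)$. The involution commutes with the Fourier transform. Therefore $\hat j_M^H(X,U^\tau)=\eta(X)\eta(U)\hat j_M^H(X,U)$. For elliptic $U$, the two values of $\hat j_M^H$ are equal by Lemma 4.3. ∎

## 5. Representability and finiteness

In this section $F$ is non-archimedean, of any characteristic, and $\mathfrak s$ is either space. The $K$-stable lattice $M_m(\mathcal O_C)\tau$ defines a norm. The letter $\Lambda$ denotes a multiple of this lattice by a power of a uniformiser $\varpi$ of $F$.

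Fix $K_1=1+\varpi^cM_m(\mathcal O_C)$, with $c\ge1$, on which $\eta$ is trivial. Using the probability measure on $K_1$, put
$$\Phi(Z,U)=\int_{K_1}\psi(\langle k^{-1}Zk,U\rangle)\,dk .$$

**Lemma 5.1.** *Let $a(Z)$ and $U$ range over bounded sets. There is $c_0$ such that, for $l\ge1$, we have $\Phi(Z,U)=0$ whenever $|\delta(U)|\ge|\varpi|^l$ and $\|Z\|\ge|\varpi|^{-c_0l}$.*

*Proof.* Over $\bar F$, the equations $[Z,U]=0$ and $a(Z)=0$ imply $\delta(U)Z=0$. By the Nullstellensatz there is $A$ such that
$$|\delta(U)|^A\ll\max(\|[Z_0,U]\|,\|a(Z_0)\|)\qquad\text{for }\|Z_0\|=1 .$$
Write $Z=\varpi^{-s}Z_0$ with $s\ge c_0l$. For large $c_0$ we get $\|[Z,U]\|\gg|\varpi|^{Al-s}$.

Let $t=\lceil2s/3\rceil$. Conjugating $Z$ by $1+\varpi^ty$, with $y\in M_m(\mathcal O_C)$, multiplies $\psi(\langle Z,U\rangle)$ by $\psi(\varpi^t\mathrm{Trd}(y[U,Z]))$. This is a nontrivial character of $y$. The same holds for every $K_1$-conjugate of $Z$, so the integral vanishes. ∎

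It follows that (4.1) holds with the locally constant function
$$\kappa(U)\hat j_M^Q(X,U)=\int_{\mathcal O_X}\kappa(Z)v_M^Q(h_Z)\Phi(Z,U)\,d\mu(Z).$$

**Proposition 5.2.** *This function is locally integrable on $\mathfrak s$, and (4.1) holds for all $f\in\mathcal S(\mathfrak s)$.*

*Proof.* By (2.1) we may assume that $X$ is $M$-elliptic. Put $\mathfrak s[l]=\{|\delta|\le|\varpi|^l\}$, and fix $\Lambda$ and $c_0$. Consider $K_1$-invariant test functions $g$ such that $|g|\le1$, $g$ is supported in $\Lambda\cap\mathfrak s[l]$, and $\hat g(Z)=0$ for $Z\in\mathcal O_X$ with $\|Z\|\ge|\varpi|^{-c_0l}$. We claim that for some $\theta>0$,
$$|J_M^Q(X,\hat g)|\ll|\varpi|^{\theta l}. \tag{5.1}$$

By Lemma 5.1, the claim applies to the conjugate phase of $\kappa\hat j_M^Q$ on $\Lambda\cap\{|\delta|=|\varpi|^l\}$. This gives integrability. For $K_1$-invariant $f$ it also applies to a multiple of $f1_{\mathfrak s[l]}$, which is invariant under translation by $\varpi^{l+O(1)}\Lambda$. This gives (4.1). We prove the claim by induction on the depth, using a truncation modelled on [Ar4].

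*Step 1.* If $\hat g(y^{-1}Xy)\neq0$, we can choose $y$ modulo $T$ with $\log\|y^{\pm1}\|=O(l)$. Indeed $T$ is an induced torus, so $H\to\mathcal O_X$ has sections over a finite cover by principal open sets. The Nullstellensatz bounds one of these sections polynomially at each point.

*Step 2.* Embed $H$ in $GL_N(F)$ through its action on $C^m$, using an $\mathcal O_F$-basis of $\mathcal O_C$. Take logarithms to the base $|\varpi|^{-1}$, which only rescales the weights. For $I\subset\{1,\dots,N\}$, let $h_I$ be the exterior product of the rows in $I$. If $I$ is a union of blocks, then $\log\|h_I\|=d\,\ell_I(h)$.

For an integer $j$, let $u_j$ be the characteristic function of the set of $h\in H$ with
$$\log\|h_I\|\le j|I|(N-|I|)\quad\text{for all }I,$$
and with equality whenever $I$ is a final union of blocks of $Q$. This function is left $K_1$-invariant, and its support meets $O(j^N)$ double cosets of $K$.

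Choose $m_i\in M$ representing the finite group $H_M(M)/H_M(T)$. Let $y$ be as in Step 1, let $t\in m_iT$, and let $j\ge c_1l$ with $c_1$ large. We show that only unions of blocks matter in the definition of $u_j(ty)$.

Up to a compact set, $t$ is a block scalar matrix $z$. So $\log\|(ty)_I\|=\sum_{k\in I}\log|z_k|+O(l)$ for every $I$. Given $I$, let $I'$ be the random union that contains each block $B$ independently with probability $|I\cap B|/|B|$. The sum over $I$ is the mean of the sums over $I'$. The mean of $|I'|(N-|I'|)$ is $|I|(N-|I|)-\mathrm{Var}|I'|$, and the variance is at least $1$ unless $I$ is a union of blocks. So the inequality for $I$ follows from those for the sets $I'$.

Thus $\sum_i\int_Tu_j(m_ity)\,dt$ is a constant times the number of points of the lattice $dH_M(M)$ in the $Q$-face of
$$\{\nu_I\le j|I|(N-|I|)-d\,\ell_I(y)\}.$$
The right side is strictly submodular. For $j$ divisible by a fixed integer, the face is therefore a product of lattice permutohedra, with vertices of the form $jT_P-dH_P(y)$. The primitive edge vectors $\check\alpha$ at a vertex are a fixed multiple of the simple coroots of $P\cap M_Q$. By Brion's formula [Br], the number of points is
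$$\lim_{\lambda\to0}\sum_{P\subset Q}e^{\lambda(jT_P-dH_P(y))}\prod_{\alpha}\big(1-e^{\lambda(\check\alpha)}\big)^{-1}.$$

This is a polynomial in $j$ of degree less than $n$. The products $\prod_\alpha\lambda(\check\alpha)/(1-e^{\lambda(\check\alpha)})$ form a $(G,M)$-family. By (2.2), the constant term is $\sum_{R\subset Q}c_Rv_M^R(y)$, with fixed constants and $c_Q\ne0$. Lagrange interpolation recovers it from $n$ values $j\asymp l$, with coefficients $O(l^n)$.

*Step 3.* By induction it now suffices to bound, for $X_i=m_iXm_i^{-1}$ and $j\asymp l$,
$$\int_Hu_j(h)\eta(h)\hat g(h^{-1}X_ih)\,dh=\int_Hu_j(h)\eta(h)\int_{\mathfrak s}g(U)\Phi(hUh^{-1},X_i)\,dU\,dh .$$
Apply Lemma 5.1 to the fixed elements $X_i$, and enlarge $\Lambda$. A double coset then contributes at most
$$\mathrm{vol}(KhK)\,\mathrm{vol}(\Lambda_h\cap\mathfrak s[l]),\qquad\Lambda_h=\Lambda\cap h^{-1}\Lambda h .$$

Take $h$ diagonal. For the second pair put $\rho=0$. For the first pair write $h=(\varpi^\alpha,\varpi^\beta)$ with $\alpha,\beta$ decreasing, and put $\rho=\sum_i|\alpha_i-\beta_i|$. In both cases
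$$\mathrm{vol}(KhK)\,\mathrm{vol}(\Lambda_h)\ll|\varpi|^\rho .$$
For the second pair the two factors are inverse to each other up to bounded factors. For the first pair, use
$$\sum_{i,k}|\alpha_i-\beta_k|\ge\rho+\sum_{i<k}(\alpha_i-\alpha_k+\beta_i-\beta_k).$$

The lattice $\Lambda_h$ contains $\varpi^\rho$ times the diagonal part of $\Lambda$. Hence $\sup_{\Lambda_h}|\delta|\gg|\varpi|^{2n^2\rho}$. For a polynomial $p$ of bounded degree on a lattice, the set $\{|p|\le t\sup|p|\}$ has relative volume $O(t^{\theta'})$ for all small $\theta'>0$. This follows from Lagrange interpolation and induction on the number of variables.

Take $2n^2\theta'\le1$. Then each double coset contributes $O(|\varpi|^{\theta'l})$. There are $O(l^N)$ of them, which proves (5.1). ∎

The next result is known in characteristic zero [Li2]. We follow Howe's method [Ho].

**Proposition 5.3.** *Let $\mathcal U\subset F^n$ be compact. For $f\in C_c(\mathfrak s/\Lambda)$, the families $(J_M^Q(X,f))_{a(X)\in\mathcal U}$ span a finite-dimensional space.*

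*Proof.* We use induction on $m$. Put $f^h(Z)=f(hZh^{-1})$. As in [Ar2, §8], formulae (2.2) and (2.3) express $J_M^Q(X,f^h-\eta(h)f)$ through weighted orbital integrals on proper Levi subspaces $\mathfrak s_L$, of functions invariant under $\Lambda\cap\mathfrak s_L$. For fixed $h$ these families span a finite-dimensional space, by induction.

We work modulo these spaces, for the finitely many diagonal $h$ with entries in $\{1,\varpi,\dots,\varpi^{2n}\}$. It suffices to show the following: if $a(Z)\in\mathcal U$ and $\|Z\|$ is large, then $1_{Z+\Lambda}$ can be replaced by a $\Lambda$-invariant function supported on elements of smaller norm.

Write $Z=\varpi^{-s}Z_0$ with $\|Z_0\|=1$. By compactness, we may assume that $Z_0$ is close to a fixed nilpotent $N$ of norm $1$. View $N$ as a semilinear operator on $C^m$. After conjugation by $K$, the kernels of its powers form a coordinate flag. Let $\mathfrak n\subset\mathfrak s$ consist of the elements that strictly lower this flag. The centraliser of $N$ in $\mathfrak s$ preserves the flag. Taking orthogonal complements gives $N\in\mathfrak n\subset[\mathfrak h,N]$.

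Choose a diagonal $h$ as above, adapted to the flag, with $\|hNh^{-1}\|<1$ and $h^{-1}\Lambda h\subset\Lambda+\mathfrak n$. For some $c$,
$$h^{-1}\Lambda h\subset\Lambda':=\Lambda+\varpi^{-c}[M_m(\mathcal O_C),N].$$
For large $s$, averaging $1_{Z+\Lambda}$ over $1+\varpi^{s-c}M_m(\mathcal O_C)$ gives a multiple of $1_{Z+\Lambda'}$ and changes no weighted orbital integral. The set $h(Z+\Lambda')h^{-1}$ is $\Lambda$-invariant, and its elements have norm less than $\|Z\|$. ∎

## 6. Proof of Proposition 4.1: non-archimedean fields

### 6.1. Characteristic zero

For $M\subset L$, let $\hat i_M^L$ be the product of Li's functions over the blocks of $L$. We use two results.

**(a)** By [Li2, (8.1.1) and (8.2.1)], in the form used in the proof of [Li1, Corollary 4.12], we have on either space
$$J_M^Q(X,\hat f)=\sum_{M\subset L\subset M_Q}\int J_L^Q(b,f)\,\hat i_M^L(X,b)\,db. \tag{6.1}$$
Here $b$ runs over the block polynomials of regular elements of $\mathfrak s_L$.

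**(b)** By [Li1, Theorem 1.1], Theorem 1.1(2) holds, and Theorem 1.1(1) holds with some constant $c$ in place of $\gamma$. This constant is independent of $M$, $X$ and $U$.

To find $c$, take associated $f,f'$ of the form (2.4) with nonzero unweighted integrals. For large $|t|$, completing the square gives
$$\widehat{\psi(-t^2q)f'}\,(t^2Y)=\gamma^{-1}|t|^{-2n^2}\psi(t^2q(Y))f'(Y).$$
The same formula holds for $f$ without the factor $\gamma^{-1}$. Comparing with (6.1) for $M=Q=H$ gives $c=\gamma$. The orthogonal complement of $\mathfrak s'_{L'}$ in $\mathfrak s'$ is a split quadratic space, so the constant for $\hat i_M^L$ is also $\gamma$.

Assertion (1) of the proposition is immediate from (6.1). By (b), only those $b$ contribute whose $L$-blocks have the same classes as those of $X$. If $(M,Q,X)$ is obstructed, so is each such $(L,Q,b)$. This proves (2). If $(M,Q,X)$ is matching, Lemma 3.3 removes the $b$ that do not come from $\mathfrak s'$. The remaining terms agree with $\gamma$ times those for $f'$. This proves (3).

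*Remark 6.1.* The constant printed in [Li1] is $\gamma_\psi(\mathfrak h)/\gamma_\psi(\mathfrak h')$, and it needs a sign correction. For $n=1$ it is the same for both quaternion algebras, whereas $\gamma$ changes sign.

The constant enters through [Li1, Lemma 5.2(2)], in the proof of Proposition 5.3(f) of that paper. In that proof, take $V_0$ close to $Y_0$ and $\mu$ a square. The forms being compared then have the Weil indices of $-q$ on the orthogonal complements of two isometric Cartan subspaces, and their ratio is $\gamma$. Since $\gamma$ satisfies the product formula and is trivial for unramified or split data, the rest of the proof of (b) is unchanged.

### 6.2. Positive characteristic

The three conditions in Proposition 4.1 are preserved by multiplication by smooth functions of $a$. By Proposition 5.2, we may therefore assume that $f$ and $f'$ are supported on regular elements.

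Write $F=F_\infty=k((\varpi))$, and let $F_e=W(k)[1/p](p^{1/e})$. Teichmüller expansions identify all these fields with one metric and measure space. The rings of integers of $F_e$ and $F$ agree modulo $\varpi^e$. So the field operations are jointly continuous in $e\in\mathbb N\cup\{\infty\}$, and Hensel's lemma applies uniformly. For large $e$ the other data deform as follows.

- Choose characters $\psi_e$ that eventually agree with $\psi$ on each compact set.
- Write $E=F[\alpha]$ and keep the minimal polynomial of $\alpha$. The norm groups contain $\varpi^2$ and a fixed neighbourhood of $1$, so $\eta_e=\eta$.
- The algebra $C\oplus C\tau$ is cyclic, defined by an unramified extension and a power of $\varpi$. It deforms with the same Hasse invariant, and Newton's method deforms the embedding of $\alpha$.
- The subspaces $C$ and $C\tau$ are images of projectors that depend continuously on $e$. In continuously varying bases, $\mathcal O_C$ and $K$ do not depend on $e$.

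We regard $f$ and $f'$ as functions over each $F_e$. Their Fourier transforms and $\gamma$ are independent of $e$ for large $e$.

For any test function $\phi$ and any regular $X_\infty$, the map $(e,X)\mapsto J^Q_{M,e}(X,\phi)$ is constant near $(\infty,X_\infty)$. To see this, note that the solutions of $Xh=hZ$ form a space of constant dimension. So $h_Z$ can locally be chosen continuously in $(e,X,Z)$, and the integrand is locally constant. Cover $\mathcal O_{X_\infty}\cap\operatorname{Supp}\phi$ by small disjoint balls $B$. They also cover the nearby fibres within the support. By Hensel's lemma, $a_e(B)$ is a fixed coset of a lattice, and each nonempty fibre in $B$ has measure $\mathrm{vol}(B)/\mathrm{vol}(a_e(B))$. This proves the local constancy.

Near regular polynomials, the degrees and classes of the irreducible factors are locally constant in $(e,b)$. By Lemma 3.1, being matching and being obstructed are thus locally constant conditions. Since $a$ is a submersion, representatives $X$ and $Y$ can be chosen continuously.

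The block polynomials lying over the supports of $f$ and $f'$ form a compact set of regular pairs $(e,b)$. Hence the hypothesis of (1), (2) or (3) holds over $F_e$ for all large $e$. By Section 6.1 the conclusion holds over $F_e$. It passes to $F$ by local constancy. ∎

## 7. Weighted orbital integrals over $\mathbb R$

Let $F=\mathbb R$. For the second pair we have $C=\mathbb C$ and $d=1$, and we may take $\tau^2=\sigma$. Call a real root $x$ *bad* if $\sigma x<0$. The class of a polynomial is the parity of its number of bad roots. We write $J_M^Q(X,f')$ for $J_{M'}^{Q'}(Y,f')$ when the orbits are $M$-matching, and set it equal to $0$ when $X$ has a bad root.

Elliptic elements occur only when all blocks of $M$ have size $1$ or $2$. Their roots range over domains $\Omega$, which are products over the blocks. A block of size $1$ contributes a half-line $\pm x_i>0$. A block $\{i,j\}$ contributes the half-plane $\operatorname{Im}x_i>0$, with $x_j=\bar x_i$.

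Put $\Omega^\circ=\{x\in\Omega:\pi\ne0\}$. Since $\Omega$ is simply connected, there is a section $x\mapsto X(x)$ in a fixed Cartan subspace $\mathbb R[X_0^2]X_0$. Using Wirtinger derivatives for the non-real coordinates, put
$$\theta_i=x_i\partial_i,\qquad\square=\sum_i\partial_ix_i\partial_i .$$

### 7.1. Estimates

**Lemma 7.1.** *The function $J_M^Q(x,f)$ is smooth on $\Omega^\circ$. In the following, $N$ is arbitrary and $\nu$ denotes a suitable continuous seminorm.*

1. *For every $\varepsilon>0$, $|J_M^Q(x,f)|\le\nu(f)|\delta|^{-\varepsilon}(1+|x|)^{-N}$.*
2. *For every $\alpha$ there is $A$ such that $|\partial^\alpha J_M^Q(x,f)|\le\nu(f)|\delta|^{-A}(1+|x|)^{-N}$.*
3. *$J_M^Q(x,f)$ is bounded near a point where a real coordinate $x_i$ is the only vanishing factor of $\delta$.*

*Proof.* For (1), use (2.3) with $L=M$. The weight is $O((1+\|Z+W\|)|\mathrm{res}|^{-\varepsilon})$. By scaling, it remains to show that for $n\le2$,
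$$\mu_b\{\|Z\|\le1\}\ll|\delta(b)|^{-\varepsilon}.$$
For $n=1$ the fibres are circles or hyperbolas, and the volume is $O(1+|\log|x||)$.

For $n=2$, identify the space with $V^2$, where $V$ is four-dimensional with quadratic form $\det$. For the first pair, $V=M_2(\mathbb R)$ and $(Z_1,Z_2)=(A,\operatorname{adj}B)$. For the second, $V$ is the space of hermitian matrices, and $y\tau$ corresponds to $y\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)=Z_1+iZ_2$. In terms of the Gram matrix $G$ of $(Z_1,Z_2)$, the pair $(x_1+x_2,x_1x_2)$ is respectively
$$(2G_{12},\,G_{11}G_{22})\quad\text{or}\quad\big(-2\sigma(G_{11}+G_{22}),\,(G_{11}-G_{22})^2+4G_{12}^2\big).$$
Also $\det G$ is a constant multiple of $\pi^2$. By the case $n=1$, it suffices to bound the volume of the fibres of $G$ in the unit ball by $O(|\det G|^{-\varepsilon})$.

Use Euclidean coordinates with $\det=\sum\pm v_k^2$. Fix $Z_1$, and rotate it into a coordinate plane with complement $\Pi$. The condition on $G_{12}$ gives $Z_2=Z(t)+w$, where $w\in\Pi$ and $Z(t)$ moves at unit speed along a line. The last condition reads $\det w=p(t)$. Here $p$ has degree at most $2$ and discriminant $\pm4\det G/\|Z_1\|^2$, so some coefficient of $p$ is $\gg|\det G|^{1/2}$. The volume is therefore
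$$\ll\int_{\det Z_1=G_{11},\ \|Z_1\|\le1}\|Z_1\|^{-1}\int_{-1}^1|p(t)|^{-\varepsilon}dt\ \ll\ |\det G|^{-\varepsilon/2}.$$
In the last step, the part of the quadric with $\|Z_1\|\asymp r$ has measure $O(r^2)$.

For (2) and smoothness, note that the invariant vector field $Z\mapsto Z^{2k+1}$ equals $2\sum_ix_i^{k+1}\partial_i$ in the coordinates $(h,x)$. It does not differentiate the weights. By the Vandermonde determinant, $\delta\partial_i$ is a combination of these fields with polynomial coefficients. So (2) follows from (1).

For (3), since $\mathrm{res}\ne0$, formula (2.3) reduces us to an unweighted integral with $n=1$. Circles cause no difficulty. On hyperbolas, $\kappa$ selects the odd part of the function. This part is $O(\min(\|Z\|,\|Z\|^{-1}))$, so its integral against $dA/|A|$ is bounded. ∎

### 7.2. Differential equations

The next two lemmas are analogues of Arthur's differential equations and jump relations [Ar1]. Define $\Delta$ by $\Delta e^{\langle\cdot,U\rangle}=q(U)e^{\langle\cdot,U\rangle}$.

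**Lemma 7.2.** *There are smooth functions $c_R^Q$ on $\Omega^\circ$, the same for both spaces, such that*
$$J_M^Q(x,\Delta f)=\square J_M^Q(x,f)+\sum_{R\subsetneq Q}c_R^Q(x)J_M^R(x,f).$$

*Proof.* The Cartan subspace is orthogonal to the orbits, and $dZ$ is proportional to $|\pi|^2dh\,dx$. Hence
$$\Delta=\pi^{-2}\sum_i\partial_i\pi^2x_i\partial_i+\Delta_x,$$
where $\Delta_x$ is the Laplacian of the orbit. The polynomial $\square\pi$ is alternating and of smaller degree than $\pi$, so it vanishes. The first term is therefore $\pi^{-1}\circ\square\circ\pi$.

The operator $\Delta_x$ is formally self-adjoint. Since $H$ and $T$ are unimodular, it is the left derivative by the symmetrised quadratic element of $U(\mathfrak h)$ dual to the form $y\mapsto q([y,X])$ on $\mathfrak t^\perp$. This element commutes with $T$, and hence with the block scalars of $M$.

The function $e^{-\lambda(H_P)}$ is left $N_P$-invariant and transforms by a character under $M$. So it is an eigenfunction of $\Delta_x$. The eigenvalue $c_P(\lambda)$ is a polynomial, computed by the Harish-Chandra projection to $U(\mathfrak m_{\mathbb C})$. These eigenvalues form a $(G,M)$-family with $c_P(0)=0$, because the eigenfunctions form such a family.

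For $M$-matching $X$ and $Y$, some isomorphism of the complexified pairs respects the blocks and takes $X$ to $Y$. So the eigenvalues are the same for both spaces. Integration by parts and (2.2) prove the formula for compactly supported $f$. Lemma 7.1 extends it to all $f$. ∎

Let $\mathcal D$ be the algebra of operators on $\mathfrak s_{\mathbb C}\simeq\mathfrak s'_{\mathbb C}$ generated by $\Delta$ and $\mathbb C[a]$. Let $\mathcal A$ be generated by $\square$ and the symmetric polynomials in $x$. The action on invariant polynomials, conjugated by $\pi$, gives a surjection $\mathrm{rad}:\mathcal D\to\mathcal A$. Iterating Lemma 7.2, we obtain
$$J_M^Q(\cdot,Df)=\mathrm{rad}(D)J_M^Q(\cdot,f)+\sum_{R\subsetneq Q}D_R^Q\,J_M^R(\cdot,f), \tag{7.1}$$
with the same differential operators $D_R^Q$ for both spaces. In particular, $\mathcal D$ preserves association and the vanishing condition. If $\mathrm{rad}(D)=0$, then $D^nf$ is null, since all depths are less than $n$.

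### 7.3. Behaviour at the walls

Let $x^0$ satisfy $x_i^0=x_j^0=\xi\in\mathbb R^\times$, with no other factor of $\delta$ vanishing. Let $M$ have one block for each real coordinate and one for each conjugate pair. Let $L$ be obtained by merging $\{i\}$ and $\{j\}$.

**Lemma 7.3.**

1. *For $Q\in\mathcal F(L)$, the functions $J_L^Q(\cdot,f)$ and $J_L^Q(\cdot,f')$ of the block polynomials extend continuously across the wall near $x^0$.*
2. *Suppose that $f'=0$ or that $x^0$ has no bad root. Let $Q\in\mathcal F(M)$. If $L\subset Q$, suppose that $J_L^Q(\cdot,f)=J_L^Q(\cdot,f')$ on both sides of the wall. Then $J_M^Q(x,f)-J_M^Q(x,f')$ extends to a $C^1$ function near $x^0$.*

*Proof.* If a root other than $\xi$ is bad, the integrals of $f'$ vanish near $x^0$ and we ignore $\mathfrak s'$. Choose $S\in\mathfrak s_M$ with roots $x^0$ and with equal blocks at $i$ and $j$. On $\mathfrak s'$ with $\xi$ bad, choose instead $S\in\mathfrak s'_{L'}$ whose square is scalar on the block $\{i,j\}$. The centraliser $\mathfrak h_S$ is the product of a commutative algebra with $M_2(\mathbb R)$, or with the quaternions in the latter case.

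For $Z$ with roots near $x^0$, put $Z_0=\phi(Z^2)Z$, where $\phi(x)=(x_k^0/x)^{1/2}$ near each $x_k^0$. The map $Z\mapsto Z_0$ is an equivariant retraction onto the orbit of $S$. The map $Z\mapsto w=Z^2$ identifies its fibre over $S$ with an invariant neighbourhood of $S^2$ in $\mathfrak h_S$. Thus $(h,w)\mapsto h^{-1}Z(w)h$ is a Nash submersion.

Push-forward of Schwartz measures along a surjective Nash submersion is surjective [AG, Appendix B]. We apply this to $\kappa f\,dZ$, cut off by a function of $a$, and absorb an invariant Jacobian. We obtain a Schwartz function $\Psi$ such that, for $\bullet=M$ or $L$,
$$J_\bullet^Q(Z(w),f)=\int_H\int\Psi(h,g^{-1}wg)\,v_\bullet^Q(gh)\,d\mu\,dh .$$
The inner integral is over a fibre of the characteristic polynomial map of $\mathfrak h_S$.

Since $H_S\subset L$, the function $J_L^Q$ is the fibre integral of $\varphi(w)=\int\Psi(h,w)v_L^Q(h)\,dh$. Fibre integrals of a nondegenerate ternary quadratic form are continuous in the value of the form. This proves (1).

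For (2), let $g\in GL_2(\mathbb R)$ have Iwasawa components $k_\pm\in O(2)$ for the upper and lower Borel subgroups. Then
$$H_P(gh)=H_P(g)+H_P(k_\pm h),$$
according to which of these subgroups $P$ contains. Both summands define $(G,M)$-families, because $k_\pm\in L\cap K$. The points $H_P(g)$ are the ends of a segment parallel to $\mathfrak a_M^L$. The product formula [Ar2, Corollary 6.5] gives
$$v_M^Q(gh)=v_M^L(g)\,v_L^Q(h)+p_+(k_+h)+p_-(k_-h).$$
Here $v_L^Q=0$ if $L\not\subset Q$. The functions $p_\pm$ are polynomials in the $H_P$, obtained by splitting the volume formula for the second family according to the sign of $P$.

By (2.3) for $\mathfrak{gl}_2$, each of the last two terms contributes a smooth function of $x$. Put $s=x_i-x_j$, and let $\varphi_0$ be the $O(2)$-average of $\varphi-\varphi'$. Up to a constant, the first term contributes
$$\int_{\mathbb R}\varphi_0\begin{pmatrix}x_i&y\\0&x_j\end{pmatrix}\log\frac{y^2+s^2}{s^2}\,dy$$
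to the difference, the other coordinates being parameters.

The orbital integrals of $\varphi_0$ vanish by hypothesis, so the denominator $s^2$ may be dropped. What remains is continuous, as are its derivatives along the wall. Its derivative in $s$ jumps by a multiple of $\varphi_0(x_i1_2)$. This value is zero by Harish-Chandra's limit formula, which recovers it from the elliptic orbital integrals. ∎

## 8. Proof of Proposition 4.1: the real field

### 8.1. The algebra of radial parts

In one variable, $x$, $2\theta+1$ and $\partial x\partial$ span a copy of $\mathfrak{sl}_2$. Let $\mathcal B$ be the unital algebra they generate, and put $\mathcal B_n=\mathcal B^{\otimes n}$. Write $\alpha_t=\exp(it\operatorname{ad}\square)$. Part (1) below is of the type proved by Wallach [Wl] for Weyl algebras.

**Lemma 8.1.**

1. *$\mathcal A=\mathcal B_n^{S_n}$ and $\pi\mathcal B_n\subset\mathbb C[x]\mathcal A$.*
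2. *For every $k$ there are finitely many $t_j\in\mathbb R$ and $A_j\in\mathcal A$ with $\sum_j\alpha_{t_j}(\delta^k)A_j=1$.*

*Proof.* (1) The elements $b\in\mathcal B$ with $\sum_ib^{(i)}\in\mathcal A$ form a Lie algebra. It contains $\partial x\partial$ and all powers of $x$. The Casimir element is scalar in $\mathcal B$, so these powers generate $\mathcal B$ as an $\mathfrak{sl}_2$-module. This Lie algebra is therefore all of $\mathcal B$. By Newton's identities, $\mathcal A$ contains all $b^{\otimes n}$, and these span $\mathcal B_n^{S_n}$.

Write $\prod_{i<j}(y_i-x_j)=\sum_rg_r(x)e_r(y)$. This polynomial vanishes at $y=wx$ for every permutation $w\ne1$. Hence $\pi b=\sum_rg_r\sum_ww(e_rb)$ for $b\in\mathcal B_n$.

(2) By averaging over $S_n$, it suffices to find $A_j\in\mathcal B_n$. If there are none, some simple right $\mathcal B_n$-module has a nonzero vector killed by all $\alpha_t(\delta^k)$.

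For each $t$, some linear factor $\ell$ of $\delta$ then has $\alpha_t(\ell)$ killing a nonzero vector. Since $\operatorname{ad}\alpha_t(\ell)$ is locally nilpotent, the generalised kernel of $\alpha_t(\ell)$ is a submodule. So $\alpha_t(\ell)$ acts locally nilpotently. The same $\ell$ occurs for at least three values of $t$.

Consider the nilpotent elements of $\mathfrak{sl}_2^n$ that act locally nilpotently. This set is stable under the exponentials of its own elements, so its span is a Lie algebra. By Poincaré–Birkhoff–Witt, that Lie algebra acts locally finitely. Any three of the elements
$$\alpha_t(x)=x+it(2\theta+1)-t^2\partial x\partial$$
span $\mathfrak{sl}_2$. Whether $\ell=x_i$ or $\ell=x_i-x_j$, the Lie algebra therefore contains the $i$-th copy of $\mathfrak{sl}_2$.

After dualising, we obtain a nonzero finite-dimensional left $\mathcal B$-module. On the kernel of $\partial x\partial$ we have $\theta^2=x\,\partial x\partial=0$. So the lowest weight of $2\theta+1$ is $1$, which is impossible. ∎

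### 8.2. Uniqueness for the Schrödinger equation

**Lemma 8.2.** *Let $u(t,x)$ be smooth on $\mathbb R\times\Omega^\circ$, with $\partial_tu=i\square u$ and $u(0,\cdot)=0$. Assume that for all $A\in\mathcal A$, $\varepsilon>0$ and $N$,*
$$|Au|\ll|\delta|^{-\varepsilon}(1+|x|)^{-N}$$
*locally uniformly in $t$. Assume also, at generic points of the walls, that:*

- *(i) $u$ tends to $0$ as a non-real coordinate approaches the real axis;*
- *(ii) $u$ is $C^1$ where two real coordinates coincide;*
- *(iii) $u$ is bounded as a real coordinate tends to $0$.*

*Then $u=0$.*

*Proof.* Every bound below carries a factor $(1+|x|)^{-N}$, which we omit. Put
$$\mathsf n=\prod_i|x_i|,\qquad\mathsf m=\prod_{i<j}\max(|x_i|,|x_j|)\ge\mathsf n^{(n-1)/2}.$$
By Lemma 8.1(1), $|bu|\ll|\pi|^{-2}\mathsf n^{-1/2}$ for all $b\in\mathcal B_n$. In the coordinates $y_i=\log x_i$, all derivatives belong to $\mathcal B_n$.

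*Step 1.* We remove the singular factor by an argument of Harish-Chandra. For each $y$ choose a bounded vector $v$ that moves the real parts of different blocks apart, preserving their order, and moves the arguments of non-real coordinates away from the real axis. Then
$$|\pi(y+rv)|\gg r^{n(n-1)/2}\mathsf m\qquad(0<r\le1).$$
Apply Taylor's formula of order $n(n-1)$ at $y+v$, with integral remainder. It gives
$$|bu|\ll\mathsf m^{-2}\mathsf n^{-1/2}\qquad(b\in\mathcal B_n). \tag{8.1}$$
So, away from $\mathsf n=0$, the function $u$ is smooth up to the boundary of each chamber cut out by the real walls.

*Step 2.* Compare $u$ with its Taylor polynomial of degree $k-1$ at $y$, on a ball of radius $cr$ about $y+rv$, with $c$ small. Use (8.1) for the remainder and the hypothesis for $u$. By equivalence of norms on polynomials,
$$|u|+r|\nabla_yu|\ll r^k\mathsf n^{-n}+(r^{n^2}\mathsf n^n)^{-\varepsilon'}.$$
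Take $r=\min(1,\mathsf n)^{\varepsilon/2}$, with $k$ large and $\varepsilon'$ small. This gives
$$|u|+\sum_i|\theta_iu|\ll\mathsf n^{-\varepsilon}. \tag{8.2}$$

*Step 3.* Let $x_i$ be real with $|x_i|\le1$, and put $\mathsf n_i=\prod_{j\ne i}|x_j|$. Since $\mathsf m\ge\mathsf n_i^{n/2}$, (8.1) gives $|\partial_i\theta_iu|\ll|x_i|^{-1/2}\mathsf n_i^{-n-1/2}$.

Fix generic values of the other coordinates. Then $\theta_iu$ is continuous in $x_i$ by (ii), and it has a limit at $x_i=0$. This limit is zero by (iii). Hence $|\theta_iu|\ll|x_i|^{1/2}\mathsf n_i^{-n-1/2}$. Take the geometric mean of this bound, with weight $1/(4n+2)$, and (8.2). For some $c>0$ we obtain
$$|u\,\theta_iu|\ll|x_i|^c\,\mathsf n_i^{-1/2}. \tag{8.3}$$

*Step 4.* We have
$$\partial_t|u|^2=i\sum_k\partial_k(\bar u\,\theta_ku-u\,\theta_k\bar u).$$
Integrate over the part of $\Omega$ where all $|x_k|>r$. The walls contribute nothing, by (i) and (ii). The flux through $|x_k|=r$ is $O(r^c)$ for real $x_k$, by (8.3). It is $O(r^{1-4\varepsilon})$ for non-real $x_k$, by (8.2). Letting $r\to0$, we see that $\int_\Omega|u|^2$ is constant in $t$. ∎

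### 8.3. End of the proof

**Proposition 8.3.** *For every $t\in\mathbb R$, the operator $e^{it\Delta}$ preserves null functions, the vanishing condition and associated pairs.*

*Proof.* In the first two cases put $f'=0$. The *relevant* triples are, in the three cases respectively: all triples, the obstructed triples, and the triples that are obstructed or matching. Put
$$u_M^Q=J_M^Q(\cdot,e^{it\Delta}f)-J_M^Q(\cdot,e^{it\Delta}f').$$
By (2.1), it suffices to prove that $u_M^Q=0$ for relevant elliptic triples. We use induction, first on the depth and then on the number of blocks of size $2$.

If $(M,Q,x)$ is relevant, so is $(M,R,x)$ for $R\subset Q$. By induction, the lower terms of (7.1) cancel in the difference. Lemmas 7.1 and 7.2 then give the equation, the estimates and condition (iii) of Lemma 8.2.

For (i), let a conjugate pair tend to a real number $\xi$. By Lemma 7.3(1), $u_M^Q$ is continuous across the wall. On the other side, (2.1) expresses it through functions $u_{M_1}^R$ of the same depth with fewer blocks of size $2$. In each of them $M_R$ separates the two new real roots.

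These triples are relevant. Indeed, an obstructed triple stays obstructed. A matching triple stays matching if $\xi$ is not bad, and becomes obstructed if $\xi$ is bad. By induction $u_M^Q$ vanishes on that side, which proves (i).

For (ii), let $L$ merge the two colliding coordinates. If $L\not\subset Q$, Lemma 7.3(2) applies directly, with $f'$ replaced by $0$ when there is a bad root. If $L\subset Q$, the triples $(L,Q,\cdot)$ on both sides of the wall are relevant and of smaller depth. So $u_L^Q=0$. When there is a bad root, either $f'=0$, or the triple is obstructed and some root other than the colliding pair is bad. In both cases we may replace $f'$ by $0$. Lemma 7.3(2) now gives (ii).

Lemma 8.2 completes the induction. ∎

Write $\psi(t)=e^{ict}$. The identity $\langle X,Z\rangle=q(X)-q(X-Z)+q(Z)$ gives
$$\hat f=\psi(q)\,e^{-i\Delta/c}\big(\psi(q)f\big),\qquad\gamma\hat f'=\psi(q)\,e^{-i\Delta/c}\big(\psi(q)f'\big).$$
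Multiplication by $\psi(q)$ preserves all three conditions. Proposition 4.1 follows. ∎

## 9. Proof of Theorem 4.2

We prove the first assertion. The second is proved by exchanging the two spaces and working in the subspace of $\mathcal S(\mathfrak s)$ defined by the vanishing condition. Every operator used below preserves that subspace, and over $\mathbb R$ it is closed.

Call $f'$ *transferable* if it is associated with some $f$. By Lemma 2.1, the weights on $H$ and $H'$ satisfy the same linear relations. So (2.4) shows that every $f'\in C_c^\infty(\mathfrak s'_{\rm rs})$ is transferable.

### 9.1. Non-archimedean fields

Write $f'=\hat g$, and choose a compact open set $\mathcal U\supset a(\operatorname{Supp}f')$. Let $g_l$ be the restriction of $g$ to $\{|\delta|>|\varpi|^l\}$. It is transferable. By Proposition 4.1, so is $f'_l=1_{\mathcal U}(a)\,\hat g_l$.

By Proposition 5.2, the weighted orbital integrals of $f'_l$ converge pointwise to those of $f'$. The functions $\hat g_l$ are invariant under one lattice. So by Proposition 5.3, these families of integrals lie in a finite-dimensional space. Hence $f'$ differs from a linear combination of the $f'_l$ by a null function, and it is transferable.

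### 9.2. The real field

We use the norms
$$\|f\|_N=\sum_{|\alpha|+|\beta|\le N}\|Z^\alpha\partial^\beta f\|_{L^2},$$
which define the Schwartz topology. Each $e^{it\Delta}$ is bounded for each of these norms.

Choose one domain $\Omega$ for each possible distribution of positive, negative and non-real roots. Define $\Sigma f'$ on $\mathfrak s_{\rm rs}$ by (2.4), taking for $\phi_i(x)$ the integrals of $f'$, and averaging over the finitely many $(h,x)$ with $Z=h^{-1}X(x)h$. Then $\Sigma f'$ has the same integrals as $f'$ at matching triples, and it vanishes on orbits with a bad root.

For $h$ in the supports of the $\beta_i$ we have $\|Z\|^2\asymp|x|$. There, the derivatives of the local inverses of $(h,x)\mapsto Z$ are bounded by powers of $|\delta|^{-1}$ and $1+\|Z\|$. Lemma 7.1(2) therefore gives, for all $N$,
$$|\partial^\alpha\Sigma f'(Z)|\le\nu(f')|\delta|^{-A(\alpha)}(1+\|Z\|)^{-N}.$$

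Let $\chi$ be smooth on $\mathbb R$, equal to $0$ near $0$ and to $1$ outside $[-1,1]$. Put $\chi_l=\chi(l\delta)$. Then $\chi_l\Sigma f'$ is a Schwartz function associated with $\chi_lf'$. Given $N$, choose $k$ so large that
$$\lim_{l\to\infty}\|(1-\chi_l)\delta^kg\|_N=0,\qquad\sup_l\|\chi_l\delta^k\Sigma f'\|_N\le\nu(f') \tag{9.1}$$
for all Schwartz functions $g$ and $f'$, with $\nu$ a continuous seminorm.

Lift the identity of Lemma 8.1(2) to $\mathcal D$. The lifted sum is $1-R$ with $\mathrm{rad}(R)=0$. Multiplying on the right by $1+R+\dots+R^{n-1}$ gives, on both Schwartz spaces,
$$1=R^n+\sum_je^{it_j\Delta}\,\delta^k\,B_j,\qquad B_j\in e^{-it_j\Delta}\mathcal D. \tag{9.2}$$
The image of $R^n$ consists of null functions. The operators $B_j$ preserve association, by (7.1) and Proposition 8.3.

*The transferable functions are dense.* The functions
$$R^nf'+\sum_je^{it_j\Delta}\chi_l\delta^kB_jf'$$
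are transferable. By (9.1) and (9.2), they tend to $f'$ for the norm $\|\cdot\|_N$. Since $N$ is arbitrary, this proves density.

*The transferable functions form a closed subspace.* Let $\mathcal P$ be the Fréchet space of associated pairs, and let $\mathcal K$ be the closed subspace of pairs $(g,0)$. For $(f,f')\in\mathcal P$, put
$$g_l=R^nf+\sum_je^{it_j\Delta}\chi_l\delta^k\big(B_jf-\Sigma B_jf'\big).$$
Then $(g_l,0)\in\mathcal K$. By (9.2),
$$f-g_l=\sum_je^{it_j\Delta}\big((1-\chi_l)\delta^kB_jf+\chi_l\delta^k\Sigma B_jf'\big).$$
By (9.1), $\limsup_l\|f-g_l\|_N$ is bounded by a continuous seminorm of $f'$ alone. Since $N$ is arbitrary, $\mathcal P/\mathcal K\to\mathcal S(\mathfrak s')$ is a topological embedding. Its source is complete, so its image is closed.

Thus every $f'$ is transferable. ∎

## References

- [AAGKS] A. Aizenbud, N. Avni, D. Gourevitch, D. Kazhdan, E. Sayag, *A proof of Harish-Chandra's integrability theorem for cuspidal representations of $GL_n(\mathbb F_\ell((t)))$*, arXiv:2606.14279.
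- [AG] A. Aizenbud, D. Gourevitch, *Generalized Harish-Chandra descent, Gelfand pairs, and an Archimedean analog of Jacquet–Rallis's theorem*, Duke Math. J. 149 (2009).
- [Ar1] J. Arthur, *The characters of discrete series as orbital integrals*, Invent. Math. 32 (1976).
- [Ar2] J. Arthur, *The trace formula in invariant form*, Ann. of Math. 114 (1981).
- [Ar3] J. Arthur, *The invariant trace formula I*, J. Amer. Math. Soc. 1 (1988).
- [Ar4] J. Arthur, *A local trace formula*, Publ. Math. IHÉS 73 (1991).
- [BI] S. Bartling, K. Ito, *Close fields, affine Springer fibers and fundamental lemmas*, arXiv:2603.18574.
- [Br] M. Brion, *Points entiers dans les polyèdres convexes*, Ann. Sci. ÉNS 21 (1988).
- [Ch1] P.-H. Chaudouard, *Sur certaines identités endoscopiques entre transformées de Fourier*, J. reine angew. Math. 585 (2005).
- [Ch2] P.-H. Chaudouard, *Sur le changement de base stable des intégrales orbitales pondérées*, Ann. Sci. ÉNS 40 (2007).
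- [CL] P.-H. Chaudouard, H. Li, *Une formule des traces pour les espaces symétriques. Le cas de Guo-Jacquet*, arXiv:2602.06617.
- [ChL] C. Chen, Z. Luo, *Fourier transform and endoscopic transfer on real Lie algebras*, arXiv:2508.04060.
- [DF] H. Derksen, A. Fink, *Valuative invariants for polymatroids*, Adv. Math. 225 (2010).
- [Gu] J. Guo, *On a generalization of a result of Waldspurger*, Canad. J. Math. 48 (1996).
- [Ho] R. Howe, *The Fourier transform and germs of characters*, Math. Ann. 208 (1974).
- [La] J.-P. Labesse, *Noninvariant base change identities*, Mém. Soc. Math. France 61 (1995).
- [Le] B. Lemaire, *Intégrales orbitales sur $GL(N)$ et corps locaux proches*, Ann. Inst. Fourier 46 (1996).
- [Li1] H. Li, *On certain identities between Fourier transforms of weighted orbital integrals on infinitesimal symmetric spaces of Guo-Jacquet*, arXiv:2410.23648.
- [Li2] H. Li, *A local trace formula for $p$-adic infinitesimal symmetric spaces: the case of Guo-Jacquet*, arXiv:2105.00087.
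- [Li3] H. Li, *An infinitesimal variant of Guo-Jacquet trace formula II*, arXiv:2001.07083.
- [MSY] A. Mihatsch, S. Sankaran, T. Yang, *Jacquet–Rallis transfer for $GL(2)$*, arXiv:2609.13119.
- [Wa] J.-L. Waldspurger, *Le lemme fondamental implique le transfert*, Compositio Math. 105 (1997).
- [Wl] N. Wallach, *Invariant differential operators on a reductive Lie algebra and Weyl group representations*, J. Amer. Math. Soc. 6 (1993).
- [Xu] H. Xue, *On the global Gan–Gross–Prasad conjecture for unitary groups: approximating smooth transfer of Jacquet–Rallis*, J. reine angew. Math. 756 (2019).
- [Zh] C. Zhang, *On the smooth transfer for Guo–Jacquet relative trace formulae*, Compositio Math. 151 (2015).
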